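# The Expansion Histories of 'Viable' $f(R)$ Models, and How Closely They Can Coast

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 'designer' approach builds $f(R)$ from a prescribed expansion history, but does not say when the result is viable. We solve the designer problem under the background viability conditions $f''>0$ and $|f'-1|\le\varepsilon$, for dust, radiation and any spatial curvature. On a fixed range of redshift, every such cosmology lies within $O(\varepsilon)$ of an explicit class of histories, uniformly in $f$ and in the initial data. Conversely, every member of the class is reached as $\varepsilon\to0$. The class is much larger than $\Lambda$CDM, because the scalaron may oscillate. Its smooth members obey the sharp inequality $j+q\ge\frac32\Omega_m+4\Omega_r$ between the jerk and deceleration parameters. Linear coasting with matter is therefore impossible even approximately, and we find the optimal error. We also give explicit forms of $f(R)$ whose backgrounds coast after standard radiation and matter eras, in all three geometries.

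## 1. Introduction

Metric $f(R)$ gravity is the simplest setting in which to ask whether modified gravity can support an expansion history other than that of $\Lambda$CDM [1]. Kumar [2] asked this for linear coasting, $a\propto t$. He reconstructed $f$ for a flat universe and for one closed universe with dust, and proposed the results as potentially viable. The open case and the question of viability were left unresolved.

For general histories, the accepted answer is that local tests of gravity force the expansion to be almost exactly that of $\Lambda$CDM [3,4]. The arguments assume that the scalaron $f'(R)$ varies slowly, either by following the minimum of its effective potential or because $R(t)$ is monotonic. The field equations require neither.

The aim of this paper is to determine all the histories that are compatible with the background viability conditions, without any such assumption. Theorem 1 gives a necessary and sufficient condition, with an error bound that is uniform over all $f$. Corollary 1 converts it into inequalities on the expansion. These settle the coasting problem for every spatial curvature.

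Section 2 sets out the field equations, and Section 3 solves the designer problem. Section 4 recalls the coasting model. Section 5 treats exact, approximate and late-time coasting, and Section 6 states the conclusions and their limits.

## 2. $f(R)$ Cosmology

We set $8\pi G=c=1$ and take the action $S=\frac12\int\sqrt{-g}\,f(R)\,d^4x+S_{\rm matter}$, with $f$ smooth. The metric is FLRW with curvature constant $\kappa$. Matter consists of dust and radiation:

$$\rho=\rho_m+\rho_r=ma^{-3}+ra^{-4},\qquad P=\rho_r/3,\qquad m,r\ge0 .$$

With $F=f'(R)$ and $V=(RF-f)/2$, the modified Friedmann equations and the trace equation are [1]

$$3F\left(H^2+\kappa/a^2\right)+3H\dot F=\rho+V, \tag{1}$$

$$\ddot F-H\dot F+2F\left(\dot H-\kappa/a^2\right)=-(\rho+P), \tag{2}$$

$$3(\ddot F+3H\dot F)=\rho_m+4V-FR. \tag{3}$$

The absence of ghosts requires $f'>0$, and the absence of the Dolgov–Kawasaki instability requires $f''>0$ [1,5]. Screening requires $|f'-1|$ to be no larger than galactic Newtonian potentials, about $10^{-6}$ [3,6]. We impose these conditions throughout the period considered.

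**Definition.** A solution is *$\varepsilon$-viable*, with $0<\varepsilon\le\frac12$, if $f''>0$ and $|f'-1|\le\varepsilon$ at all the curvatures that it visits.

Since $dV/dF=R/2$, the condition $f''>0$ makes $V$ a strictly convex function of $F$. Put

$$b=a\sqrt F,\quad d\tau=\sqrt F\,dt,\quad h=\frac{d\ln b}{d\tau},\quad y=\sqrt{\tfrac32}\,(F-1),\quad U(y)=V(F).$$

Equations (1)–(3) become

$$3\left(h^2+\frac{\kappa}{b^2}\right)=\frac{\rho+U+\frac12y_\tau^2}{F^2},\qquad h_\tau=\frac{\kappa}{b^2}-\frac{\rho+P+y_\tau^2}{2F^2}, \tag{4}$$

$$y_{\tau\tau}+U'(y)=g,\qquad g=\sqrt{\tfrac23}\,\frac{y_\tau^2}{F}-3hy_\tau+\frac{\rho_m+4U}{\sqrt6\,F}. \tag{5}$$

These are the usual Einstein-frame equations, written in a field variable for which $U$ is convex. The constraint in (4) is preserved by the two evolution equations. Every solution gives back a solution of (1)–(3) with $R=2\,dV/dF$.

Define the effective dark density

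$$X=3\left(h^2+\kappa/b^2\right)-mb^{-3}-rb^{-4}.$$

From (4),

$$X=\frac{\frac12y_\tau^2+U}{F^2}+\frac{m}{b^3}\left(F^{-1/2}-1\right),\qquad X_\tau=-3h\left[\frac{y_\tau^2}{F^2}+\frac{m}{b^3}\left(F^{-1/2}-1\right)\right]. \tag{6}$$

The function $X(b)$ determines what is observed. The comoving distance is exactly $\int dt/a=\int db/(b^2h)$. Redshifts and ages computed from $(b,\tau)$ differ from the true ones by factors $1+O(\varepsilon)$. The instantaneous rate $H$ may oscillate rapidly about $h$, but distances do not register this.

## 3. The 'Designer' Approach to Viable $f(R)$

The standard reconstruction prescribes $a(t)$ exactly and integrates (1) for $f$ [7,8,9]. We prescribe $a(t)$ to arbitrary accuracy and ask for a viable $f$. This admits solutions in which $y$ oscillates rapidly with small amplitude.

Oscillating scalar fields have a long history. Turner [10] derived their averaged equation of state, and Damour and Mukhanov [11] related acceleration to non-convexity of the potential. Massó, Rota and Zsembinszki [12] showed by averaging that the action variable dilutes as $a^{-3}$. Johnson and Kamionkowski [13] studied the perturbations. Harmonic scalaron oscillations are known to act as dust [14]. Recent rigorous work treats averaging for nearly harmonic potentials [15] and the large-mass limit of $f(R)$ gravity [16].

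We take the law for the action variable from [12]. Here, however, the potential is unknown and may have structure on every scale. We therefore need that law with an error bound that holds for all convex potentials at once.

### 3.1 The admissible histories

Call $W:(0,\infty)\to(0,\infty)$ a *width* if it is concave and nondecreasing. Define

$$J(e)=\int_0^e\frac{W(u)\,du}{\sqrt{2(e-u)}},\qquad T(e)=J'(e). \tag{7}$$

Let $U$ be a convex potential with minimum $\Lambda$ and bounded sublevel sets, set equal to $+\infty$ outside its interval of definition. The length of $\{U\le\Lambda+u\}$ is then a width, and

$$J(e)=\int\sqrt{2(\Lambda+e-U)}\,dy,\qquad T(e)=\int\frac{dy}{\sqrt{2(\Lambda+e-U)}},$$

where both integrals run over $\{U<\Lambda+e\}$. Every width arises in this way, for example from the even convex function

$$U_0(y)=\inf\{u>0:\ W(u)\ge2|y|\}.$$

**Lemma 1.** *For every width:*

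1. *$\frac12\le eT(e)/J(e)\le\frac32$;*
2. *$T(e)/\sqrt e$ is nonincreasing;*
3. *$J^{2/3}$ is concave.*

*Proof.* From (7),

$$J=\sqrt{\frac e2}\int_0^1\frac{W(es)\,ds}{\sqrt{1-s}},\qquad T=\frac{W(0^+)}{\sqrt{2e}}+\sqrt{\frac e2}\int_0^1\frac{W'(es)\,ds}{\sqrt{1-s}}.$$

The function $W$ is nondecreasing, while $W(u)/u$ and $W'$ are nonincreasing. This gives (1) and (2).

Statement (3) is a case of the Borell–Brascamp–Lieb inequality [17], and we recall the standard argument. Take $e_1,e_2>0$ and positive weights $\theta_1+\theta_2=1$. Put $J_i=J(e_i)$ and $p_i=\sqrt{2(e_i-U_0)_+}$. For $0<s<1$ define $y_i(s)$ by $\int_{-\infty}^{y_i}p_i\,dy=sJ_i$, so that $y_i'=J_i/p_i$. Substitute $y=\sum\theta_iy_i(s)$. Convexity of $U_0$, followed by Hölder's inequality, gives

$$J\Big(\sum\theta_ie_i\Big)\ge\int_0^1\Big(\sum\theta_ip_i^2\Big)^{1/2}\sum\theta_i\frac{J_i}{p_i}\,ds\ge\Big(\sum\theta_iJ_i^{2/3}\Big)^{3/2}.\qquad\blacksquare$$

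By Lemma 1(1), $J$ increases from $0$ to $\infty$. Let $\mathcal K$ be the class of functions

$$\bar X(a)=\Lambda+J^{-1}\!\left(c\,a^{-3}\right),\qquad \Lambda\in\mathbb R,\quad c\ge0,\quad W\text{ a width}. \tag{8}$$

The case $c=0$ is $\Lambda$CDM. The widths $W=u^\gamma$ with $0\le\gamma\le1$ add to $\Lambda$ a fluid with any constant $w\in[-\frac13,1]$.

Equation (7) is inverted by Abel's formula, as in the classical inverse problem for the period of an oscillator [18]:

$$W(u)=\frac{\sqrt2}{\pi}\frac{d}{du}\int_0^u\frac{J(e)\,de}{\sqrt{u-e}}. \tag{9}$$

For a history prescribed up to $a=\infty$, this gives a direct test. Put $\Lambda=\bar X(\infty)$, express $a^{-3}$ as a function $J$ of $\bar X-\Lambda$, and check whether (9) is concave and nondecreasing.

### 3.2 Averaging, uniformly in the potential

**Lemma 2.** *Let $M\ge1$ and $0<\varepsilon\le1$. Let $U$ be a strictly convex $C^1$ function on an interval $Y$ of length at most $M\varepsilon$, attaining its minimum $\Lambda$. Let $y(\tau)\in Y$, $X(\tau)$ and $b(\tau)$ be smooth on an interval $[\tau_1,\tau_2]$ of length at most $M$, and put $h=(\ln b)_\tau$. Suppose that*

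$$M^{-1}\le h\le M,\qquad |h_\tau|\le M,\qquad X-\Lambda\le M,$$

$$|y_{\tau\tau}+U'(y)|\le M,\qquad |X-\tfrac12y_\tau^2-U(y)|\le M\varepsilon,\qquad |X_\tau+3hy_\tau^2|\le M\varepsilon. \tag{10}$$

*Define $\bar X$ by (8), using the width of $U$ and the initial value $\bar X(b(\tau_1))=\max\{X(\tau_1),\Lambda\}$. Then $|X-\bar X(b)|\le C\varepsilon$, where $C$ depends only on $M$.*

*Proof.* All constants below depend only on $M$. Shift $U$, $X$ and $y$ so that $\Lambda=0$ is attained at $y=0$. Then $yU'(y)\ge U(y)\ge0$. By (10),

$$X\ge-M\varepsilon,\qquad y_\tau^2\le2X+2M\varepsilon,\qquad X(\tau')\le X(\tau)+M^2\varepsilon\quad(\tau'\ge\tau). \tag{11}$$

Fix a large $L=L(M)$. Let $\tau_*$ be the first time at which $X\le L\varepsilon$, or $\tau_*=\tau_2$ if there is none. After $\tau_*$ we have $X=O(\varepsilon)$ by (11), while $\bar X$ is nonnegative and nonincreasing. It therefore suffices to prove the estimate on $[\tau_1,\tau_*]$. The case $\tau_*=\tau_1$ is immediate, so assume $X\ge L\varepsilon$ on this interval.

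*Step 1: monotone pieces.* Let $y$ be monotone on a subinterval $S$. Then

$$\int_S y_\tau^2\,d\tau\le M\varepsilon\max_S|y_\tau|=O(\varepsilon).$$

By (10), $X$ varies by $O(\varepsilon)$ on $S$, and hence by less than a factor of two if $L$ is large. Thus $y_\tau=O(\sqrt X)$ on $S$. Also

$$(yy_\tau)_\tau\le y_\tau^2-U+M^2\varepsilon\le\tfrac32y_\tau^2-\tfrac12X .$$

Integration gives $|S|=O(\varepsilon/\sqrt X)$, which is $O(\varepsilon/X)$ because $X\le M$. By Lemma 1(1), $\ln[b^3J(X)]$ changes by $O(\varepsilon/X)$ on $S$.

*Step 2: one excursion.* Where $y=0$, (10) gives $y_\tau\ne0$. Where $y_\tau=0$, it gives $U\ge X/2$, so that

$$|U'|\ge U/|y|\ge L/(2M)>M.$$

At such a point $y_{\tau\tau}$ has the sign opposite to $y$. Hence there is exactly one turning point between consecutive zeros of $y$. We call the motion between two such zeros an *excursion*.

Let $y_*$ be the turning point of an excursion, and put $E=U(y_*)=X+O(\varepsilon)$. Since $|(\frac12y_\tau^2+U)_\tau|\le M|y_\tau|$, on the excursion we have

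$$\left|\tfrac12y_\tau^2-(E-U(y))\right|\le M|y-y_*| .$$

Convexity gives $E-U(y)\ge E|y-y_*|/(M\varepsilon)$. Therefore

$$y_\tau^2=2(E-U(y))\,[1+O(\varepsilon/E)],$$

uniformly up to the turning point.

Let $J_\pm$ and $T_\pm$ be formed from the restrictions of $U$ to $\pm y\ge0$. Each pair obeys Lemma 1, and $J=J_++J_-$, $T=T_++T_-$. Up to factors $1+O(\varepsilon/E)$, the excursion lasts $2T_\pm(E)$ and contributes $2J_\pm(E)$ to $\int y_\tau^2\,d\tau$.

*Step 3: one cycle.* A *cycle* consists of two consecutive excursions. Let $D$ be its duration, let $Q=\int y_\tau^2\,d\tau$ over it, and let $x$ be any value that $X$ takes on it. By Step 1, both turning energies lie within $\delta=C_1\varepsilon$ of $x$. We have $\delta<x/2$ for large $L$. Lemma 1(1) and (2), applied to each side, give

$$Q=2J(x\pm\delta)\,[1+O(\varepsilon/x)]\quad\text{for either sign},$$

$$2T(x+\delta)\,[1-C\varepsilon/x]\le D\le2T(x-\delta)\,[1+C\varepsilon/x].$$

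In particular $D=O(Q/x)$. By Step 1, $h$ is constant on the cycle up to a factor $1+O(\varepsilon/x)$. So $\ln b$ increases by $\Delta N=hD\,[1+O(\varepsilon/x)]$. By the last bound in (10), $X$ decreases by

$$\Delta X=3hQ\,[1+O(\varepsilon/x)]>0 .$$

Put $\lambda=(\ln J)'$, which satisfies $\lambda(e)\le3/(2e)$. Then

$$\lambda(x+\delta)-\frac{C\varepsilon}{x^2}\le\frac{3\,\Delta N}{\Delta X}\le\lambda(x-\delta)+\frac{C\varepsilon}{x^2}. \tag{12}$$

*Step 4: summation.* Integrate (12) in $x$ between the final and initial values of $X$ on the cycle. Sum over consecutive cycles, along which $X$ falls from $x_0$ to $x_1$. The integrals of $\lambda$ telescope, and $\ln J(x\pm\delta)=\ln J(x)+O(\varepsilon/x)$. Hence

$$3\sum\Delta N=\ln J(x_0)-\ln J(x_1)+O(\varepsilon/x_1).$$

For $\tau\le\tau_*$, the interval $[\tau_1,\tau]$ consists of consecutive cycles and at most six further monotone pieces. By (11), $X\ge X(\tau)/2$ throughout it. Using Step 1 for the extra pieces, we obtain at time $\tau$

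$$|\ln J(X)-\ln J(\bar X)|\le C\varepsilon/X .$$

Lemma 1(1) gives $|\ln(X/\bar X)|\le2C\varepsilon/X\le2C/L$. Therefore $X-\bar X=O(\varepsilon)$. $\blacksquare$

### 3.3 Solution of the designer problem

**Theorem 1.** *Fix $m$, $r$ and $\kappa$.*

*(a) Let $0<a_1<a_2$ and $B\ge1$. There is a constant $C=C(m,r,\kappa,a_1,a_2,B)$ with the following property. For every $f$, and every $\varepsilon$-viable solution on which $b$ runs from $a_1$ to $a_2$ with $B^{-1}\le h\le B$, some $\bar X\in\mathcal K$ satisfies*

$$|X-\bar X(b)|\le C\varepsilon .$$

*(b) Let $\bar a(t)>0$ be a $C^1$ history on $[t_1,t_2]$ with Hubble rate $\bar H>0$. It is a uniform limit of scale factors of $\varepsilon_n$-viable solutions, with $\varepsilon_n\to0$, if and only if*

$$3\left(\bar H^2+\kappa/\bar a^2\right)=\rho(\bar a)+\bar X(\bar a)\quad\text{for some }\bar X\in\mathcal K. \tag{13}$$

*In that case the Lagrangians can be chosen smooth on the whole real line, with $f_n''>0$ and $|f_n'-1|\le\varepsilon_n$ for every $R$.*

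*Proof of (a).* The length of the $\tau$-interval is bounded above and below, and $X$ is bounded. By (6),

$$\mathcal E:=\tfrac12y_\tau^2+U=X+O(\varepsilon)$$

is bounded. Hence $|g|\le C(1+y_\tau^2)$ in (5). Integrating the second equation of (4) gives $\int y_\tau^2\,d\tau\le C$.

If $y$ is constant, (6) shows that $X$ is constant up to $O(\varepsilon)$. Otherwise let $Y$ be the range of $y$, which has length $O(\varepsilon)$. Let $\Lambda=U(y_0)$ be the minimum of $U$ on $Y$, and put $K=\max y_\tau^2$. Since $\mathcal E$ is bounded, $\Lambda=-K/2+O(1)$. Convexity gives

$$\big((y-y_0)y_\tau\big)_\tau\le y_\tau^2-(U-\Lambda)+C\varepsilon|g|\le C(1+y_\tau^2)-K/2 .$$

Integration yields $K\le C(1+\sqrt K)$. So $K$, $\Lambda$, $g$ and $h_\tau$ are bounded. Equations (5) and (6) now give (10), and Lemma 2 applies.

*Proof of necessity in (b).* Take $\tau=t_1$ at $t=t_1$. Then $\ln b_n(\tau)\to\ln\bar a(\tau)$ locally uniformly on $(t_1,t_2)$. By (4), $(\ln b_n)_{\tau\tau}\le C$, so $\ln b_n-C\tau^2/2$ is concave. When concave functions converge to a $C^1$ function, their derivatives converge locally uniformly. Thus $h_n\to\bar H$ locally uniformly.

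Let $\bar X$ be the function defined by the equation in (13). Apply (a) on an exhausting sequence of subintervals. This gives $X_n=\Lambda_n+e_n(a)\in\mathcal K$ converging to $\bar X$ at every interior value of $a$. It remains to show that the limit belongs to $\mathcal K$.

Fix an interior point $a_*$. By Lemma 1(1), either $e_n\equiv0$ or $-6\le d\ln e_n/d\ln a\le-2$. For $a<a_*$ this implies

$$X_n(a)-X_n(a_*)\ge\left[(a_*/a)^2-1\right]e_n(a_*).$$

So $e_n(a_*)$ is bounded. Pass to a subsequence on which $e_n(a_*)\to e_*$ and $\Lambda_n\to\Lambda$. If $e_*=0$, then $\bar X=\Lambda$.

If $e_*>0$, rescale $W_n$ and $c_n$ together so that $W_n(e_*)=1$. Concavity and monotonicity give

$$\min\{1,u/e_*\}\le W_n(u)\le\max\{1,u/e_*\}.$$

A further subsequence therefore converges locally uniformly on $(0,\infty)$ to a width $W$. By dominated convergence $J_n\to J$ locally uniformly, and $c_n\to c=a_*^3J(e_*)$. Hence $J(\bar X-\Lambda)=ca^{-3}$. Continuity extends this to the endpoints.

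*Proof of sufficiency in (b).* Let $\bar X$ be given by (8), and put $a_i=\bar a(t_i)$ and $e_1=\bar X(a_1)-\Lambda$. Approximate the convex function $U_0$ of Section 3.1 by finite even convex functions, smooth them, and add a small convex barrier. This gives a smooth even function $\mathcal U$ on an interval $(-\ell,\ell)$ with

$$\mathcal U(0)=0,\qquad \mathcal U''>0,\qquad \mathcal U(s)\to\infty\ \text{ as }s\to\pm\ell,$$

whose width is as close as we wish to $W$ on compact subsets of $(0,\infty)$. Let $\bar X_{\mathcal U}\in\mathcal K$ have this width and the same $\Lambda$ and $e_1$. It is as close as we wish to $\bar X$ on $[a_1,a_3]$, where $a_3>a_2$ is chosen so that (13) keeps $\bar H$ positive.

Let $\mathcal U^*$ be the Legendre transform of $\mathcal U$, and set

$$f(R)=R-2\Lambda+2\,\mathcal U^*\!\left(\varepsilon R/\sqrt6\right). \tag{14}$$

This function is smooth on $\mathbb R$, with $f''>0$ and $|f'-1|\le\varepsilon\ell$. Its potential is $U(y)=\Lambda+\mathcal U(y/\varepsilon)$. The width of $U$ is $\varepsilon$ times that of $\mathcal U$, and a constant factor in the width is absorbed by $c$.

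Start the solution at $b=a_1$ with $y=0$, $y_\tau=\sqrt{2e_1}$ and $h>0$. Choose $B$ so that $2/B\le\bar H\le B/2$ on $[a_1,a_3]$. As long as $b\le a_3$ and $B^{-1}\le h\le B$, the energy $\mathcal E$ is bounded. Then $y$ stays in a compact subset of $(-\varepsilon\ell,\varepsilon\ell)$, and Lemma 2 applies with $M$ independent of $\varepsilon$. It gives

$$X=\bar X_{\mathcal U}(b)+O(\varepsilon).$$

For small $\varepsilon$ and $\bar X_{\mathcal U}$ close to $\bar X$, this keeps $h$ strictly inside its bounds. The solution therefore continues until $b=a_3$.

Now let $\bar X_{\mathcal U}\to\bar X$, with $\varepsilon$ decreasing sufficiently fast. Then $h(b)\to\bar H(b)$ uniformly. Since $a/b\to1$ and $dt/d\tau\to1$ uniformly, $a(t)\to\bar a(t)$ uniformly. $\blacksquare$

Equations (9) and (14) replace the usual designer equation. The result of [3,4] corresponds to $c=0$. The histories with $c>0$ differ from $\Lambda$CDM at order one, however small $\varepsilon$ is. In their realizations $R$ oscillates through large values of both signs, so the assumptions of [3,4] do not hold.

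### 3.4 Kinematic form of the result

We call a history *realizable* if it satisfies (13). Write

$$q=-\frac{\ddot a}{aH^2},\qquad j=\frac{\dddot a}{aH^3},\qquad \Omega_{m,r}=\frac{\rho_{m,r}}{3H^2},\qquad \Omega_\kappa=-\frac{\kappa}{a^2H^2}.$$

**Corollary 1.** *Every $\bar X\in\mathcal K$ is a nondecreasing convex function of $\zeta=a^{-2}$. A smooth realizable history therefore satisfies*

$$1+q\ge\tfrac32\Omega_m+2\Omega_r+\Omega_\kappa,\qquad j+q\ge\tfrac32\Omega_m+4\Omega_r. \tag{15}$$

*Conversely, if a smooth history satisfies both inequalities strictly at some epoch, it is realizable on an interval of redshift beginning at that epoch.*

*Proof.* By (8), $J^{2/3}(\bar X-\Lambda)=c^{2/3}\zeta$. The function $J^{2/3}$ is increasing and concave, so its inverse is increasing and convex. Differentiating (13) gives

$$\zeta\bar X_\zeta=3H^2\left[1+q-\tfrac32\Omega_m-2\Omega_r-\Omega_\kappa\right],$$

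$$\zeta^2\bar X_{\zeta\zeta}=\tfrac32H^2\left[j+q-\tfrac32\Omega_m-4\Omega_r\right].$$

This proves (15).

For the converse, regard $\zeta$ as a function of $E=\bar X$ near the given value $E_0$. It has $\zeta'>0$ and $\zeta''<0$. Write its tangent at $E_0$ as $\zeta_0(E)=\zeta'(E_0)(E-\Lambda)$, which defines $\Lambda<E_0$. Then $\zeta_0^{3/2}$ is the function $J(E-\Lambda)$ of a linear width $W_0$. The difference

$$d(v)=\zeta(E_0+v)^{3/2}-\zeta_0(E_0+v)^{3/2}$$

has $d(0)=d'(0)=0$ and $d''(0)<0$. For $u=E_0-\Lambda+v$ with $v\ge0$, add to $W_0(u)$ the term

$$\omega(v)=\frac{\sqrt2}{\pi}\int_0^v\frac{d'(v-s)}{\sqrt s}\,ds .$$

By Abel's formula this adds exactly $d$ to $J$. Moreover $\omega(0)=\omega'(0)=0$, and

$$\omega''(v)=\frac{\sqrt2}{\pi}\,d''(0)\,v^{-1/2}+O(\sqrt v)<0$$

for small $v$. So $W_0+\omega$ is increasing and concave up to some $v_0>0$. Continued along its tangent, it is a width that reproduces the history for $E_0\le E\le E_0+v_0$. $\blacksquare$

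The first inequality in (15) is the null energy condition for the dark component. The second does not involve the curvature, and $\Lambda$CDM saturates it.

Where $\bar X>0$, the second inequality reads $dw/d\ln a\le(1+w)(1+3w)$. For $w=w_0+w_a(1-a)$ it requires

$$w_a\ge-(1+w_0)(1+3w_0).$$

Thus even an oscillating scalaron cannot reach the region $-1<w_0<-\frac13$, $w_a<0$, which contains the central values reported by DESI [19].

## 4. Linear Coasting Cosmology

Kolb [20] considered a universe that passes through the usual radiation and matter eras, and then coasts because a component with density proportional to $a^{-2}$ takes over. A stronger proposal is that $a\propto t$ holds even while matter is important [21]. This includes the $R_h=ct$ model [22], and it is the version used in [2].

Power-law and coasting solutions of $R^n$ gravity were found in [23,24], and coasting in alternative theories was studied in [25]. Recently, Al Ajmi and Abebe [26] showed that flat coasting in $R^n$ gravity cannot combine positive density, a regular vector mode, $f'>0$ and $f''>0$. These works concern exact solutions. Theorem 1 allows us to treat approximate coasting as well, for arbitrary $f$.

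## 5. $f(R)$ of a Linearly Coasting Universe

### 5.1 Exact coasting, for any $\kappa$

In this subsection we do not assume that $f'$ is close to $1$. Let $a=t/t_0$, $m>0$ and $k=\kappa t_0^2$. The number $k$ may take any real value, whereas [2] considers $k=0,\pm1$. The Ricci scalar is $R=6(1+k)/t^2$.

If $k=-1$, then $F$ is constant and (2) gives $\rho+P=0$, so there is no solution. Otherwise (1) becomes

$$R^2f''-\tfrac12(1+k)f+(1+k)\rho=0, \tag{16}$$

with $\rho_m\propto|R|^{3/2}$ and $\rho_r\propto R^2$. Equation (2) follows from (1) and the conservation of matter. The general solution is

$$f=C_+|R|^{n_+}+C_-|R|^{n_-}+2(1+k)\left[\frac{\rho_m}{k-\frac12}+\frac{\rho_r}{k-3}\right],\qquad n_\pm=\frac{1\pm\sqrt{3+2k}}2. \tag{17}$$

The usual logarithmic terms appear at $k=\frac12,\,3,\,-\frac32$. For $k<-\frac32$ one takes real combinations of the first two terms.

For $k=r=0$, (17) is the flat model of [2]. For $k=1$ and $r=0$ it gives $f=8\rho_m+\sum_\pm C_\pm R^{(1\pm\sqrt5)/2}$. This corrects the closed model $C_1R-2\rho_m$ of [2], which does not satisfy (16).

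**Proposition 1.** *An exactly coasting solution with $f'>0$ for all small $t$ exists if and only if $k>\frac12$ when $r=0$, or $k>3$ when $r>0$. In these cases $C_\pm=0$ gives $f'>0$ and $f''>0$ for all $t$, but $f'$ is unbounded as $t\to0$ for every choice of $C_\pm$.*

*Proof.* Differentiating (17) gives

$$F=A_+t^{1+\sqrt{3+2k}}+A_-t^{1-\sqrt{3+2k}}+\frac{\rho_mt^2}{2k-1}+\frac{2\rho_rt^2}{3(k-3)}$$

with arbitrary constants $A_\pm$. The matter terms scale as $t^{-1}$ and $t^{-2}$.

Below the stated threshold, the most singular matter term dominates as $t\to0$, and it is negative. At the threshold it becomes a positive multiple of $t^{-1}\ln t$ or $t^{-2}\ln t$, which is again dominant and negative.

Above the threshold the matter terms are positive and decrease with $t$, as does $R$. So $A_\pm=0$ gives $f'>0$ and $f''>0$. The $A_-$ term is more singular than the matter terms and cannot cancel them, so $F$ is unbounded. $\blacksquare$

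In particular, every flat or open exactly coasting model has $f'<0$ at early times.

### 5.2 Approximate coasting

One might hope to recover viability by coasting only approximately, and only over a finite range $0\le z\le Z$. But coasting has $j=q=0$, which violates (15) whenever matter is present. The smallest possible error can be found exactly.

Set $a=1$ today, let the target be $H=H_0(1+z)$, and put $\Omega_{m0}=m/3H_0^2$ and $\Omega_{\kappa0}=-\kappa/H_0^2$. Define

$$\sigma=\frac{(1+Z)^3-1}{(1+Z)^2-1},\qquad \Gamma(Z)=1-\sigma+\frac{4\sigma^3}{27}.$$

**Corollary 2.** *For any $f$ and any $\kappa$, every $\varepsilon$-viable solution as in Theorem 1(a), on the range $(1+Z)^{-1}\le b\le1$, satisfies*

$$\max\left|\frac{h^2}{H_0^2}-\frac1{b^2}\right|\ge\frac12\,\Omega_{m0}\,\Gamma(Z)-C\varepsilon, \tag{18}$$

*and $\Gamma(Z)>0$ for every $Z>0$. The bound is attained as $\varepsilon\to0$ if $r=0$, $\Omega_{m0}\sigma\le1-\Omega_{\kappa0}$ and $\Omega_{m0}\Gamma<2$.*

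*Proof.* Coasting requires the dark density

$$X_c(\zeta)=3H_0^2\left[(1-\Omega_{\kappa0})\zeta-\Omega_{m0}\zeta^{3/2}\right]-r\zeta^2,\qquad 1\le\zeta\le(1+Z)^2 .$$

The chord of $\zeta^{3/2}$ on this interval has slope $\sigma$. Its greatest height above the graph occurs at $\sqrt\zeta=2\sigma/3$ and equals $\Gamma$, which is positive by strict convexity. So $X_c$ rises above its own chord by at least $3H_0^2\Omega_{m0}\Gamma$ at that point.

A convex function lies below its chord. It must therefore differ from $X_c$ by at least half this amount, either at that point or at an endpoint. Theorem 1(a) and Corollary 1 now give (18).

For $r=0$, equality holds for the chord of $X_c$ raised by $\frac32H_0^2\Omega_{m0}\Gamma$. This function is affine in $\zeta$, with slope $3H_0^2(1-\Omega_{\kappa0}-\Omega_{m0}\sigma)\ge0$. It belongs to $\mathcal K$, with a linear width. The condition $\Omega_{m0}\Gamma<2$ keeps $\bar H^2$ positive, so the construction in Theorem 1(b) realizes it. $\blacksquare$

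For example, $\Gamma(1)=400/729$. Out to $z=1$, every viable model misses coasting somewhere by at least $0.27\,\Omega_{m0}H_0^2$ in $h^2$, up to $O(\varepsilon)$.

### 5.3 Late-time coasting, for any $\kappa$

Kolb's version of coasting lies on the boundary of what Corollary 1 allows, and it can be realized explicitly. For positive constants $\mu$, $\nu$ and $\varepsilon$, take

$$f(R)=R+\frac{\mu}{\nu}\,\ln\frac{\cosh(\nu\varepsilon R/\mu)+\cosh2\nu}{1+\cosh2\nu}. \tag{19}$$

This is a symmetrized relative of the logarithmic model of Appleby and Battye [27]. With $x=\varepsilon R/2\mu$,

$$f'=1+\tfrac{\varepsilon}{2}\left[\tanh\nu(x+1)+\tanh\nu(x-1)\right].$$

Hence $f(0)=0$ and $f'(0)=1$, while $f''>0$ and $|f'-1|<\varepsilon$ for all real $R$.

**Corollary 3.** *Fix $0<a_1<a_2$ and a constant $A>\max\{\kappa,0\}$ with $3A/a_1^2<\mu$. Consider any expanding solution of the theory (19) with $X=3A/a_1^2$ at $b=a_1$. For large $\nu$ and small $\varepsilon$, it continues to $b=a_2$ and satisfies*

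$$h^2=\frac{r}{3b^4}+\frac{m}{3b^3}+\frac{A-\kappa}{b^2}+O\!\left(\varepsilon+\nu^{-1}\right). \tag{20}$$

*Proof.* Uniformly in $x$, we have $f-R=2\mu(|x|-1)_++O(\mu/\nu)$. Taking the Legendre transform, with $s=(F-1)/\varepsilon\in(-1,1)$, gives

$$V=\mu|s|+O(\mu/\nu).$$

The minimum is $\Lambda=0$. Up to a constant factor, the width is $\min\{u/\mu,1\}+O(\nu^{-1})$. At energies below $\mu$ this gives $J\propto e^{3/2}+O(\nu^{-1})$, and hence $\bar X=3A/b^2+O(\nu^{-1})$ on $[a_1,a_2]$.

Lemma 2 and the continuation argument of Theorem 1(b) apply with $M$ independent of $\nu$ and $\varepsilon$. The field stays away from $s=\pm1$, because (11) keeps its energy below $\mu$ by a fixed amount. Thus $X=3A/b^2+O(\varepsilon+\nu^{-1})$, which is (20). $\blacksquare$

The limiting history has the usual radiation and matter eras, followed by $a\simeq\sqrt{A-\kappa}\,t$. Since $a_1$ and $a_2$ are arbitrary, suitable $\mu$, $\nu$ and $\varepsilon$ give coasting for any prescribed number of e-folds and to any prescribed accuracy. This works in flat, closed and open universes. Unlike (17), the Lagrangian contains no coefficient tuned to the matter density.

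## 6. Conclusions & Future Work

We have characterized the expansion histories that metric $f(R)$ gravity can produce when $f''>0$ and $f'$ is close to $1$. They are exactly those of (13), up to an error $O(\varepsilon)$ that is uniform in the Lagrangian and the initial data. The condition $f''>0$ appears in the Hubble diagram as convexity of the dark density in $(1+z)^2$.

For coasting there are three consequences. Exact coasting from the big bang is ghost-free only in sufficiently curved closed universes, and even these have no general-relativistic limit at high curvature. Approximate coasting with matter is excluded by the sharp bound (18). Late-time coasting is realized by (19) in every geometry.

These results concern homogeneous backgrounds, and we have not computed the constant in Theorem 1(a). We do not claim that the oscillating solutions are stable against inhomogeneous perturbations. The fluid in Corollary 3 has $dp/d\rho=-\frac13$, and by the analysis of [13] it is expected to fragment. The family (19) is therefore not a complete cosmological model. Adding a stability requirement can only reduce the class $\mathcal K$, so the exclusions (15) and (18) are unaffected. Determining which members of $\mathcal K$ admit a stable realization is the natural next problem.

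## References

1. T. P. Sotiriou and V. Faraoni, Rev. Mod. Phys. **82**, 451 (2010).
2. R. Kumar, *A new class of cosmologically 'viable' f(R) models*, arXiv:1611.03728.
3. P. Brax, C. van de Bruck, A.-C. Davis and D. J. Shaw, Phys. Rev. D **78**, 104021 (2008).
4. J. J. Ceron-Hurtado, J.-h. He and B. Li, *Can background cosmology hold the key for modified gravity tests?*, arXiv:1609.00532.
5. A. D. Dolgov and M. Kawasaki, Phys. Lett. B **573**, 1 (2003).
6. W. Hu and I. Sawicki, Phys. Rev. D **76**, 064004 (2007).
7. S. Nojiri and S. D. Odintsov, Phys. Rev. D **74**, 086005 (2006).
8. Y.-S. Song, W. Hu and I. Sawicki, Phys. Rev. D **75**, 044004 (2007).
9. S. Chakraborty, *Illuminating the homogeneous and isotropic cosmological solution space of f(R) and f(Q) gravity with a unified dynamical systems approach*, arXiv:2609.24733.
10. M. S. Turner, Phys. Rev. D **28**, 1243 (1983).
11. T. Damour and V. F. Mukhanov, Phys. Rev. Lett. **80**, 3440 (1998).
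12. E. Massó, F. Rota and G. Zsembinszki, *Scalar field oscillations contributing to dark energy*, arXiv:astro-ph/0501381.
13. M. C. Johnson and M. Kamionkowski, *Dynamical and gravitational instability of oscillating-field dark energy and dark matter*, arXiv:0805.1748.
14. J. A. R. Cembranos, Phys. Rev. Lett. **102**, 141301 (2009).
15. G. Leon and C. Michea, *Averaging theory and dynamical systems in cosmology: a qualitative study of oscillatory scalar-field models*, arXiv:2601.17157.
16. P. G. LeFloch and Y. Ma, *The general-relativistic limit of f(R) gravity*, arXiv:2610.38795.
17. C. Borell, Period. Math. Hungar. **6**, 111 (1975); H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
18. L. D. Landau and E. M. Lifshitz, *Mechanics*, 3rd ed. (Pergamon, 1976), §12.
19. DESI Collaboration, *DESI DR2 results II*, arXiv:2503.14738.
20. E. W. Kolb, Astrophys. J. **344**, 543 (1989).
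21. A. Dev, M. Sethi and D. Lohiya, Phys. Lett. B **504**, 207 (2001).
22. F. Melia and A. S. H. Shevchuk, Mon. Not. R. Astron. Soc. **419**, 2579 (2012).
23. S. Carloni, P. K. S. Dunsby, S. Capozziello and A. Troisi, Class. Quantum Grav. **22**, 4839 (2005).
24. N. Goheer, J. Larena and P. K. S. Dunsby, *Power-law cosmic expansion in f(R) gravity models*, arXiv:0906.3860.
25. J. Sultana and D. Kazanas, *The $R_h=ct$ universe in alternative theories of gravity* (2017).
26. M. Al Ajmi and A. Abebe, *Constraint closure and gravitational-wave content of shear-free cosmologies in metric f(R) gravity*, arXiv:2609.03260.
27. S. A. Appleby and R. A. Battye, Phys. Lett. B **654**, 7 (2007).
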